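\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
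\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Condensation and the dual cascade]{Energy condensation and the dual cascade for the randomly forced Navier--Stokes equations in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations with free boundary conditions in a smooth bounded domain with at least one hole. The fluid is stirred by white noise on a shell of high wavenumbers. For every viscosity we prove that, without friction, there is no stationary measure: almost surely the energy grows linearly in time and condenses on the lowest modes, which are not forced. With a vanishing linear friction, all stationary solutions carry a nonvanishing flux of energy to the largest scale and a nonvanishing flux of enstrophy to arbitrarily small scales. In an annulus with nonradial forcing these fluxes converge exactly to the injection rates, as predicted by Kraichnan. In a general domain the same holds up to a relative error that tends to zero with the forcing scale. No hypothesis is made on the solutions.
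\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of the randomly forced \emph{Navier--Stokes equations with free boundary conditions}
\begin{align}
&\partial_t\bu+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\alpha\bu+\nabla p=\partial_t\bW &&\text{in } D,\label{ns1}\\
&\dive\bu=0 &&\text{in } D,\\
&\bu\cdot\bn=0,\quad \curl\bu=0 &&\text{on }\partial D.\label{ns3}
\end{align}
The fluid fills a smooth, bounded, connected domain $D\subset\R^2$ with $m\ge1$ holes and outer normal $\bn$. Its velocity is $\bu$, its pressure is $p$, and its vorticity is $\omega=\curl\bu$. The constants $\nu>0$ and $\alpha\in[0,1]$ are the viscosity and the friction coefficient. The Brownian motion $\bW$ acts on finitely many Stokes modes. It injects \emph{energy} $\frac12\int|\bu|^2$ at a mean rate $\eps$ and \emph{enstrophy} $\frac12\int\omega^2$ at a mean rate $\eta$. Under the classical conditions \eqref{ns3}, see \cite{Lions}, the balance laws for these two quantities have the same form as in the periodic case.

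Kraichnan \cite{Kraichnan} predicted that the two quantities travel in opposite directions. Energy should move to large scales with constant flux $\eps$, and enstrophy to small scales with constant flux $\eta$. In a finite container with weak friction, the energy should moreover pile up in the lowest modes and form a \emph{condensate}. Experiments and simulations support this picture \cite{BE}, including the growth of the condensate amplitude like $\sqrt t$ \cite{CCKL}. The aim of this paper is to prove the condensation and the two flux laws for \eqref{ns1}--\eqref{ns3}.

The rigorous theory of the dual cascade has been largely conditional. Bedrossian, Coti Zelati, Punshon-Smith, and Weber \cite{BCPW} derived flux laws on large tori from the hypothesis of \emph{weak anomalous dissipation}. For linear friction, this requires that $\nu\E\|\omega\|^2$ and $\alpha\E\|\omega\|^2$ vanish in the limit, and it is not verified there. The recent extension to the $\beta$-plane \cite{CHS} rests on a hypothesis of the same kind. As for condensation, Sznitman and Widmayer \cite{SW1,SW2} obtained a condensation bound for the inviscid limit of a Galerkin model with additional random stirring. Elgindi, Hu, and \v Sver\'ak \cite{EHS} removed the viscosity from finitely many modes on the torus. They treated the unforced case, and suggested that forced solutions are generically unbounded if a lowest mode is undamped, even when the forcing acts far away in frequency. Criteria for the opposite behavior in finite-dimensional, partially damped systems are in \cite{BL}.

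In a domain with holes, undamped lowest modes are present without any modification of the equations: they are the $m$-dimensional space of \emph{harmonic fields}. We split the velocity as $\bu=\bh+\bv$, with $\bh$ harmonic and $\bv$ orthogonal to all harmonic fields. Such a splitting along the kernel of the viscous operator is used in the theory of attractors on surfaces, by Ilyin \cite{Ilyin} for harmonic fields and by Poiatti and Stefanelli \cite{PS} for Killing fields. A Killing field exchanges no energy with the rest of the flow, so it grows only if it is forced. A harmonic field has nonzero strain and does exchange energy. Here $\bh$ is never forced, and all its energy comes from the nonlinear term.

Our first result, Theorem \ref{thm:avg}, identifies the dynamics of the vorticity when $\bh$ is large. Theorem \ref{thm:cond} shows that for $\alpha=0$ there is no stationary measure and that $\|\bh(t)\|^2$ grows linearly, almost surely and from every initial datum. Theorem \ref{thm:casc} gives the dual cascade for all stationary measures as $\alpha\to0$. The last two results require one algebraic condition on the set of forced modes. Theorem \ref{thm:shell} verifies it, in every domain, for all dyadic shells of sufficiently high wavenumber, and shows that the fluxes then have Kraichnan's values up to a small relative error. In an annulus they can have these values exactly (Corollary \ref{cor:ann}). Our limit is $\alpha\to0$ at a fixed, arbitrary viscosity. We do not treat the torus or the power-law spectra, see Remark \ref{rem:scope}.

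That a strong mean shear absorbs the energy of small-scale fluctuations is familiar from the physics literature \cite{LBFKL}. Our averaging argument uses the idea behind the RAGE theorem, as in the works \cite{CKRZ,BCG} on passive scalars, and its limit is of Freidlin--Wentzell type \cite{FW}. The difference is that the fast flow is now part of the unknown, and one must prove that it builds up. To this end we combine a drift criterion in the spirit of \cite[Ch.~11]{MT} with the oscillating controls of Agrachev and Sarychev \cite{AS}.

Section \ref{sec:not} fixes the setting, and Section \ref{sec:main} contains the statements. The proofs for its four subsections are in Sections \ref{sec:pavg}--\ref{sec:pshell}, in the same order. Appendix \ref{app} gives a lemma on the streamlines of harmonic fields.

\section{Notation and functional setting}\label{sec:not}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(D)$, for scalars and vectors alike. We set $\ba^\perp=(-a_2,a_1)$, $\nabla^\perp\psi=(\nabla\psi)^\perp$, and $\curl\bu=\partial_1u_2-\partial_2u_1$. Unless otherwise stated, constants may depend on $D$, $\nu$, and the forcing, but not on $\alpha$ or on the initial datum. Let
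\[
H:=\{\bu\in L^2(D;\R^2):\ \dive\bu=0,\ \bu\cdot\bn=0\},\qquad V:=H\cap H^1(D;\R^2).
\]
The Stokes operator $A\bu:=-\nabla^\perp\curl\bu$, with domain $D(A)=\{\bu\in V:\curl\bu\in H^1_0\}\subset H^2$, is self-adjoint and nonnegative in $H$, and has compact resolvent.

The kernel $\K$ of $A$ is the space of harmonic fields. Each $\bg\in\K$ has the form $\nabla^\perp\chi_{\bg}$, where $\chi_{\bg}\in C^\infty(\overline D)$ is harmonic, zero on the outer boundary, and constant on the other boundary components. Thus $\dim\K=m$. We set $\Sp:=\{\be\in\K:\|\be\|=1\}$. According to the orthogonal decomposition $H=\K\oplus\nabla^\perp H^1_0$ we always write
\[
\bu=\bh+\bv,\qquad \omega=\curl\bu=\curl\bv .
\]
Let $\phi_k$ be orthonormal Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. The fields $\bw_k:=-\lambda_k^{-1/2}\nabla^\perp\phi_k$ form an orthonormal basis of $\K^\perp$, with $A\bw_k=\lambda_k\bw_k$ and $\curl\bw_k=\lambda_k^{1/2}\phi_k$. We have $\lambda_1\|\bv\|^2\le\|\omega\|^2$ and $\|\bv\|_{H^1}\le C\|\omega\|$.

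Let $B(\bu,\bu')$ be the projection of $(\bu\cdot\nabla)\bu'$ onto $H$. Since $(\bu\cdot\nabla)\bu=\omega\bu^\perp+\nabla|\bu|^2/2$, one has $(B(\bu,\bu),\bu)=(B(\bu,\bu),A\bu)=0$ on $D(A)$. The transfer to a harmonic field $\bg$ is measured by the bounded quadratic form
\[
q_{\bg}(\bu):=\int_D\bu\cdot(\bu\cdot\nabla)\bg,\qquad \bu\in H.
\]
For $\bu=\nabla^\perp\psi\in V$ it satisfies
\begin{equation}\label{q}
q_{\bg}(\bu)=-(B(\bu,\bu),\bg)=-(\omega,\bu\cdot\nabla\chi_{\bg})=(\omega,\bg\cdot\nabla\psi).
\end{equation}
As $\be\cdot\nabla\chi_{\be}=0$, it follows that
\begin{equation}\label{qsmall}
|q_{\be}(\bu)|=|(\omega,\bv\cdot\nabla\chi_{\be})|\le C\|\omega\|^2\quad\text{if }\be\in\Sp\text{ and }\bh=\|\bh\|\be .
\end{equation}

The forcing is $\bW=\sum_{k\in I}b_k\beta_k\bw_k$, where $I$ is finite, $b_k>0$, and the $\beta_k$ are independent standard Brownian motions for a filtration $(\mathcal G_t)$. We set
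\[
F:=\operatorname{span}\{\bw_k:k\in I\},\qquad \eps:=\frac12\sum_{k\in I}b_k^2,\qquad \eta:=\frac12\sum_{k\in I}\lambda_kb_k^2 .
\]

We recall the standard well-posedness theory, see \cite{Lions,Kelliher} and \cite[Ch.~2]{KS}. Given a continuous path $\bxi$ in $F$ with $\bxi(0)=0$ in place of $\bW$, one solves for $\bU=\bu-\bxi$ the equation
\begin{equation}\label{path}
\bU'+(\nu A+\alpha)(\bU+\bxi)+B(\bU+\bxi,\bU+\bxi)=0,\qquad \bU(0)=\bu_0.
\end{equation}
For $\bu_0\in H$ there is a unique solution in $C([0,T];H)\cap L^2(0,T;V)$, which depends continuously on $(\alpha,\bu_0)$. This defines Feller semigroups $P^\alpha_t$ on $H$. The terms $(B(\bu,\bu),\bU)=-(B(\bu,\bu),\bxi)$ and $(B(\bu,\bu),A\bU)=-(B(\bu,\bu),A\bxi)$ are bounded by $C\|\bxi\|\|\bu\|^2$. Hence, for $\bu_0\in V$,
\begin{equation}\label{pathest}
\|\bU\|_{C([0,T];V)}+\|\bU\|_{L^2(0,T;D(A))}+\|\bU'\|_{L^2(0,T;H)}\le C\big(T,\|\bu_0\|_V,\sup\nolimits_t\|\bxi\|\big).
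\end{equation}

It\^o's formula gives the energy balance and, for $\bu_0\in V$, the enstrophy balance:
\begin{align}
\tfrac12d\|\bu\|^2+(\nu\|\omega\|^2+\alpha\|\bu\|^2)\,dt&=\eps\,dt+(\bv,d\bW),\label{en}\\
\tfrac12d\|\omega\|^2+(\nu\|\nabla\omega\|^2+\alpha\|\omega\|^2)\,dt&=\eta\,dt+(\omega,d\curl\bW).\label{ens}
\end{align}
The harmonic component does not appear in \eqref{ens}. With $c_0:=\eta/(\nu\lambda_1)$, the Poincar\'e and Burkholder--Davis--Gundy inequalities therefore yield
\begin{align}
&\E\|\omega(t)\|^2\le \exp(-2\nu\lambda_1t)\|\omega_0\|^2+c_0,\label{E1}\\
&\nu\lambda_1\E\int_0^T\|\omega\|^2dt\le\nu\E\int_0^T\|\nabla\omega\|^2dt\le\tfrac12\|\omega_0\|^2+\eta T,\label{E2}\\
&\E\sup_{t\le s\le t+T}\|\omega(s)\|^4\le C_T\big(1+\exp(-\nu\lambda_1t)\|\omega_0\|^4\big).\label{E3}
\end{align}

A \emph{stationary measure} is a probability measure on $H$ invariant under $P^\alpha_t$. Every stationary measure $\mu$ is carried by $V$. Truncating and letting $t\to\infty$ in \eqref{E3}, one finds $\int\|\omega\|^4d\mu\le C$. If $\alpha>0$, stationary measures exist by \eqref{en} and the Krylov--Bogoliubov argument. They satisfy $\int\|\bu\|^4d\mu<\infty$ and
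\begin{equation}\label{bal}
\int(\nu\|\omega\|^2+\alpha\|\bu\|^2)\,d\mu=\eps .
\end{equation}

\section{Main results}\label{sec:main}

Our only assumption on the forcing is that each harmonic field interacts with some pair of forced modes:
\begin{equation}\label{T}
\text{for every }\be\in\Sp,\text{ the form }q_{\be}\text{ does not vanish identically on }F.\tag{T}
\end{equation}

\subsection{Flows with a large harmonic component}\label{sec:avg}

Let $\be\in\Sp$. Its flow $\Phi_\sigma$, $\sigma\in\R$, consists of area-preserving diffeomorphisms of $\overline D$. Let $\Pi_{\be}$ be the orthogonal projection of $L^2(D)$ onto the functions invariant under this flow. Set
\[
X_{\be}:=H^1_0\cap\ran\Pi_{\be}=\{\phi\in H^1_0:\ \be\cdot\nabla\phi=0\},
\]
and let $Q_{\be}$ be the orthogonal projection of $H$ onto $\nabla^\perp X_{\be}$. The parts of the injection rates that are exposed to the shear of $\be$ are
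\[
\eps(\be):=\frac12\sum_{k\in I}b_k^2\|\bw_k-Q_{\be}\bw_k\|^2,\qquad
\eta(\be):=\frac12\sum_{k\in I}\lambda_kb_k^2\|\phi_k-\Pi_{\be}\phi_k\|^2 .
\]
We define
\[
\eps_*:=\inf_{\Sp}\eps(\be),\qquad \eps^*:=\sup_{\Sp}\eps(\be)\le\eps,\qquad \eta_*:=\inf_{\Sp}\eta(\be)\le\eta.
\]
These numbers do not depend on $\nu$. If $m=1$, then $\Sp=\{\pm\be\}$ and $\eps_*=\eps^*$.

\begin{proposition}[Positive rates]\label{prop:pos}
If \eqref{T} holds, then $\eps_*>0$ and $\eta_*>0$.
\end{proposition}

\begin{theorem}[Averaging]\label{thm:avg}
Let $\bu_n$ be solutions with friction coefficients $\alpha_n\to0$ and deterministic initial data in $V$ such that
\[
\sup_n\|\omega_n(0)\|<\infty,\qquad R_n:=\|\bh_n(0)\|\to\infty,\qquad \bh_n(0)/R_n\to\be .
\]
Let $\bar\omega_n$ be the Ornstein--Uhlenbeck process in $\ran\Pi_{\be}$ given by $\bar\omega_n(0)=\Pi_{\be}\omega_n(0)$ and
\begin{equation}\label{OU}
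d(\bar\omega_n,\phi)+\nu(\nabla\bar\omega_n,\nabla\phi)\,dt=d(\curl\bW,\phi)\qquad\forall\phi\in X_{\be}.
\end{equation}
Then $\E\int_0^T\|\omega_n-\bar\omega_n\|^2dt\to0$ for every $T>0$.
\end{theorem}

\subsection{Condensation without friction}\label{sec:cond}

\begin{theorem}[Condensation]\label{thm:cond}
Assume \eqref{T}, and let $\nu>0$ and $\alpha=0$.
\begin{enumerate}
\item There is no stationary measure.
\item For every $\bu_0\in H$, almost surely $\|\omega(t)\|^2/t\to0$ and
\[
0<\eps_*\le\liminf_{t\to\infty}\frac{\|\bh(t)\|^2}{2t}\le\limsup_{t\to\infty}\frac{\|\bh(t)\|^2}{2t}\le\eps^* .
\]
\item If $m=1$, then $\bu(t)/\sqrt{2\eps_*t}$ converges almost surely in $H^1$ to one of the two elements of $\Sp$.
\end{enumerate}
\end{theorem}

\begin{remark}[Role of the assumptions]
If $D$ is simply connected, then $A$ is positive and a stationary measure exists for $\alpha=0$. Hence a hole is necessary. Assumption \eqref{T} cannot be dropped either. If all forced modes have the same eigenvalue, then $B(\bff,\bff)=0$ on $F$, and there is a Gaussian stationary solution with values in $F$.
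\end{remark}

\subsection{The dual cascade for vanishing friction}\label{sec:casc}

For a wavenumber $\kappa\ge0$, let $\bu_\kappa$ be the projection of $\bu$ onto $\K\oplus\operatorname{span}\{\bw_k:\lambda_k\le\kappa^2\}$. Let $\eps_\kappa$ and $\eta_\kappa$ be the parts of the sums defining $\eps$ and $\eta$ in which $\lambda_k\le\kappa^2$. The mean fluxes of energy and enstrophy through $\kappa$, counted as positive toward high wavenumbers, are
\[
\mathcal F_E(\kappa,\mu):=\int(B(\bu,\bu),\bu_\kappa)\,d\mu,\qquad
\mathcal F_Z(\kappa,\mu):=\int(B(\bu,\bu),A\bu_\kappa)\,d\mu .
\]
Kraichnan's prediction is $\mathcal F_E=\eps_\kappa-\eps$ and $\mathcal F_Z=\eta_\kappa$. In other words, the pair of fluxes should be $(-\eps,0)$ below the forced band and $(0,\eta)$ above it.

\begin{theorem}[Dual cascade]\label{thm:casc}
Assume \eqref{T} and fix $\nu>0$. For each $\alpha\in(0,1]$, let $\mu_\alpha$ be any stationary measure. As $\alpha\to0$, all limit points of $\alpha\int\|\bh\|^2d\mu_\alpha$ lie in $[\eps_*,\eps^*]$. Moreover, for every $\kappa\ge0$,
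\begin{align}
\limsup_{\alpha\to0}\big|\mathcal F_E(\kappa,\mu_\alpha)-(\eps_\kappa-\eps)\big|&\le\eps-\eps_*,\label{FE}\\
\limsup_{\alpha\to0}\big|\mathcal F_Z(\kappa,\mu_\alpha)-\eta_\kappa\big|&\le\eta-\eta_*.\label{FZ}
\end{align}
In particular, $\limsup_{\alpha\to0}\mathcal F_E\le-\eps_*<0$ at every wavenumber below the forced band, and $\liminf_{\alpha\to0}\mathcal F_Z\ge\eta_*>0$ at every wavenumber above it.
\end{theorem}

\subsection{Forcing at small scales}\label{sec:shell}

For a forcing wavenumber $k_f>0$, consider the shell $I(k_f):=\{k: k_f\le\sqrt{\lambda_k}\le2k_f\}$.

\begin{theorem}[Shell forcing]\label{thm:shell}
Let $I=I(k_f)$, with all amplitudes $b_k$ equal. There is $k_0$, depending only on $D$, such that \eqref{T} holds for $k_f\ge k_0$. Moreover,
\[
\eps_*/\eps\to1\quad\text{and}\quad\eta_*/\eta\to1\qquad\text{as }k_f\to\infty .
\]
\end{theorem}

In a circular annulus we choose the eigenfunctions $\phi_k$ by separation of variables in polar coordinates.

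\begin{corollary}[Exact laws in an annulus]\label{cor:ann}
Let $D$ be a circular annulus and $k_f\ge k_0$. Let $I$ consist of the nonradial modes in $I(k_f)$, with arbitrary amplitudes $b_k>0$. Then \eqref{T} holds, $\eps_*=\eps$, and $\eta_*=\eta$. For every $\nu>0$ and $\kappa\ge0$ one has, as $\alpha\to0$,
\[
\mathcal F_E(\kappa,\mu_\alpha)\to\eps_\kappa-\eps,\qquad \mathcal F_Z(\kappa,\mu_\alpha)\to\eta_\kappa,\qquad \int\|\omega\|^2d\mu_\alpha\to0 .
\]
For $\alpha=0$ one has $\|\bh(t)\|^2/(2t)\to\eps$ almost surely.
\end{corollary}

\begin{remark}[Scope]\label{rem:scope}
Since the measures $\mu_\alpha$ are arbitrary, the limits in Corollary \ref{cor:ann} are uniform over all stationary measures. Hence there is $\alpha(\nu)>0$ such that $\int\|\omega\|^2d\mu_\alpha\le1$ for $\alpha\le\alpha(\nu)$. Along any limit $\nu,\alpha\to0$ with $\alpha\le\alpha(\nu)$, weak anomalous dissipation therefore holds, in the form with linked parameters discussed in \cite{BCPW}. Our proof gives no estimate for $\alpha(\nu)$. Some restriction on $\alpha$ is to be expected, since at fixed friction the enstrophy dissipation vanishes with $\nu$ in the deterministic setting \cite{CR}. The transfer described here is mediated by the condensate, and we make no claim on its locality or on the spectra. The periodic and no-slip problems are not covered.
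\end{remark}

\section{Averaging: Proofs of Section \ref{sec:avg}}\label{sec:pavg}

\subsection{Proof of Proposition \ref{prop:pos}}
If $\be\cdot\nabla\phi_k=0$ for all $k\in I$, then $q_{\be}$ vanishes on $F$ by \eqref{q}. By \eqref{T} and compactness, $\sum_{k\in I}\|\be\cdot\nabla\phi_k\|^2$ thus has a positive minimum on $\Sp$. Fields in $\nabla^\perp X_{\be}$ are pointwise orthogonal to $\nabla\chi_{\be}$, so
\[
\lambda_k^{-1/2}\|\be\cdot\nabla\phi_k\|=\|\bw_k\cdot\nabla\chi_{\be}\|\le C\|\bw_k-Q_{\be}\bw_k\| .
\]
By Lemma \ref{lem:app}(iii),
\[
\|\be\cdot\nabla\phi_k\|^2=-\big(\phi_k-\Pi_{\be}\phi_k,(\be\cdot\nabla)^2\phi_k\big)\le C\|\phi_k-\Pi_{\be}\phi_k\| .
\]
The constants are uniform in $\be\in\Sp$ and $k\in I$, which proves the assertion.

\subsection{Proof of Theorem \ref{thm:avg}}
We drop the index $n$, and write $\Pi=\Pi_{\be}$ and $\bg=\bh/R$. The symbol $o(1)$ stands for a random quantity that tends to zero in probability as $n\to\infty$, uniformly in $t\in[0,T]$. For $\phi\in C_c^\infty(D)$ and $\ba\in\K$, the equations read
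\begin{align}
d(\omega,\phi)&=\big[R(\omega,\bg\cdot\nabla\phi)+(\omega,\bv\cdot\nabla\phi)-\nu(\nabla\omega,\nabla\phi)-\alpha(\omega,\phi)\big]dt+d(\curl\bW,\phi),\label{vort}\\
(\bg',\ba)&=-(\omega,\bg\cdot\nabla\chi_{\ba})-R^{-1}(\omega,\bv\cdot\nabla\chi_{\ba})-\alpha(\bg,\ba).\label{harm}
\end{align}
By \eqref{E2}--\eqref{E3}, the variables $\sup_t\|\omega\|$ and $\int_0^T\|\nabla\omega\|^2dt$ are bounded in probability. So is $\sup_t\|\bg\|$, because \eqref{qsmall} gives $\|\bg(t)\|\le1+CR^{-1}\int_0^T\|\omega\|^2dt$.

\subsubsection{The direction of the harmonic component is frozen}
Integrating \eqref{vort} and dividing by $R$, we get $\int_0^t(\omega,\bg\cdot\nabla\phi)\,ds=o(1)$ for each $\phi\in C^\infty_c(D)$. Moreover,
\[
|(\omega,\bg\cdot\nabla(\chi_{\ba}-\phi))|=|(\bg\cdot\nabla\omega,\chi_{\ba}-\phi)|\le C\|\bg\|\,\|\nabla\omega\|\,\|\chi_{\ba}-\phi\| .
\]
Since $C_c^\infty(D)$ is dense in $L^2$, also $\int_0^t(\omega,\bg\cdot\nabla\chi_{\ba})\,ds=o(1)$. Letting $\ba$ run through a basis of $\K$ in \eqref{harm}, we obtain
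\begin{equation}\label{frozen}
\|\bg(t)-\be\|=o(1).
\end{equation}

\subsubsection{The vorticity becomes constant on streamlines}
Let $\zeta$ belong to the space $\mathcal Z$ of Lemma \ref{lem:app}(i). Put $\zeta_\sigma=\zeta\circ\Phi_\sigma$, so that $\be\cdot\nabla\zeta_\sigma=\partial_\sigma\zeta_\sigma$. Fix $\tau>0$ and apply It\^o's formula on $[0,T]$ to
\[
\int_0^\tau\Big(1-\frac\sigma\tau\Big)(\omega,\zeta_\sigma)^2d\sigma .
\]
All resulting terms are bounded in probability, apart from the one with the factor $R$. We divide by $R$ and use \eqref{frozen} to replace $\bg$ by $\be$. This gives
\[
\int_0^T\!\!\int_0^\tau\Big(1-\frac\sigma\tau\Big)\partial_\sigma(\omega,\zeta_\sigma)^2\,d\sigma\,dt=o(1).
\]
After an integration by parts in $\sigma$,
\[
\int_0^T(\omega,\zeta)^2dt=\int_0^T\frac1\tau\int_0^\tau(\omega,\zeta_\sigma)^2d\sigma\,dt+o(1)\le c_\tau\int_0^T\|\omega\|^2dt+o(1).
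\]
Here $c_\tau$ is the Hilbert--Schmidt norm of $\tau^{-1}\int_0^\tau\zeta_\sigma\otimes\zeta_\sigma\,d\sigma$, that is,
\[
c_\tau^2=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau(\zeta_{\sigma-\sigma'},\zeta)^2d\sigma\,d\sigma' .
\]
By Lemma \ref{lem:app}(i), $c_\tau\to0$ as $\tau\to\infty$. Hence $\int_0^T(\omega,\zeta)^2dt=o(1)$.

Choose an orthonormal basis $(\zeta^i)$ of $\ker\Pi$ in $\mathcal Z$. By Rellich's theorem, for each $\delta>0$ there is $N$ such that $\|\psi-\Pi\psi\|^2\le\sum_{i\le N}(\psi,\zeta^i)^2+\delta\|\nabla\psi\|^2$ on $H^1_0$. Therefore
\begin{equation}\label{stream}
\int_0^T\|\omega-\Pi\omega\|^2dt=o(1).
\end{equation}
Lemma \ref{lem:app}(iii) gives $(\omega,\be\cdot\nabla\chi_{\ba})=(\omega-\Pi\omega,\be\cdot\nabla\chi_{\ba})$. Thus \eqref{harm}, \eqref{frozen}, and \eqref{stream} imply
\begin{equation}\label{slow}
\int_0^T\|\bg'\|\,dt=o(1).
\end{equation}

\subsubsection{Identification of the limit}
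Take $\phi\in X^0_{\be}$ and the family $\phi_{\bg}$ from Lemma \ref{lem:app}(iv). The process $\bg$ is adapted and of class $C^1$ in time. Hence the differential of $(\omega,\phi_{\bg(t)})$ is the right-hand side of \eqref{vort} with $\phi_{\bg(t)}$ in place of $\phi$, plus a term bounded by $C\|\omega\|\|\bg'\|\,dt$. The integral of this extra term is $o(1)$ by \eqref{slow}.

By \eqref{frozen}, with probability tending to one we have $\bg\cdot\nabla\phi_{\bg}=0$ on all of $[0,T]$. On this event the term with the factor $R$ vanishes identically. In the other terms we can replace $\phi_{\bg}$ by $\phi$ at the cost of $o(1)$. For the stochastic integral, this holds because the quadratic variation of the difference is $o(1)$. Finally, $(\omega,\bv\cdot\nabla\phi)=(\omega-\Pi\omega,\bv\cdot\nabla\phi)$ by Lemma \ref{lem:app}(iii), so the integral of this term is $o(1)$ by \eqref{stream}. We arrive at
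\begin{equation}\label{lim}
\big(\omega(t)-\omega(0)-\curl\bW(t),\phi\big)+\nu\int_0^t(\nabla\omega,\nabla\phi)\,ds=o(1).
\end{equation}
The left-hand side is at most $\|\nabla\phi\|$ times a variable that is bounded in probability. By Lemma \ref{lem:app}(ii), \eqref{lim} extends to every $\phi\in X_{\be}$.

The space $X_{\be}$ is densely and compactly embedded in $\ran\Pi$. So there is an orthonormal basis $(\varphi_j)\subset X_{\be}$ of $\ran\Pi$, with numbers $\rho_j\ge\lambda_1$, such that the functionals
\[
\ell_j(\psi):=(\nabla\psi,\nabla\varphi_j)-\rho_j(\psi,\varphi_j),\qquad\psi\in H^1_0,
\]
vanish on $X_{\be}$. For every $j$ and $\delta>0$ there is $C$ with
\[
|\ell_j(\psi)|\le\delta\|\nabla\psi\|+C\|\psi-\Pi\psi\|\qquad\forall\psi\in H^1_0 .
\]
Otherwise there would be $\psi_i$ with $\|\nabla\psi_i\|=1$, $|\ell_j(\psi_i)|\ge\delta$, and $\psi_i-\Pi\psi_i\to0$. A weak limit point would lie in $X_{\be}$ without being annihilated by $\ell_j$, which is impossible. From \eqref{stream} we now get $\int_0^T|\ell_j(\omega)|\,dt=o(1)$.

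Subtracting \eqref{OU} from \eqref{lim}, we see that $r_j:=(\omega-\bar\omega,\varphi_j)$ satisfies $r_j(t)+\nu\rho_j\int_0^tr_j\,ds=o(1)$. Gronwall's lemma gives $r_j=o(1)$. It\^o's formula for $\bar\omega$ reads
\begin{equation}\label{ensbar}
\tfrac12d\|\bar\omega\|^2+\nu\|\nabla\bar\omega\|^2dt=(\eta-\eta(\be))\,dt+(\bar\omega,d\curl\bW),
\end{equation}
so $\bar\omega$ also obeys \eqref{E1}--\eqref{E3}. Every coefficient of $\omega-\bar\omega$ in the orthonormal basis $(\varphi_j)\cup(\zeta^i)$ of $L^2$ tends to zero in $L^2(0,T)$, in probability. By Rellich's theorem and \eqref{E2}, $\int_0^T\|\omega-\bar\omega\|^2dt=o(1)$. The uniform integrability provided by \eqref{E3} turns this into convergence in the mean.

\section{Condensation: Proofs of Section \ref{sec:cond}}\label{sec:pcond}

Throughout this section we assume \eqref{T}. We fix $\kappa\ge0$ and let $\Psi$ be any one of the functionals
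\[
\Psi_1:=\nu\|\omega\|^2-(\eps-\eps_*),\quad
\Psi_2:=(\eps-\eps^*)-\nu\|\omega\|^2,\quad
\Psi_3:=\nu\|A\bu_\kappa\|^2-(\eta-\eta_*).
\]
Note that $\|A\bu_\kappa\|^2=\sum_{\lambda_k\le\kappa^2}\lambda_k(\omega,\phi_k)^2\le\|\nabla\omega\|^2$. Each $\Psi=\Psi(\omega)$ is a constant plus a bounded quadratic form on $L^2$. We shall prove that the long-time averages of $\Psi$ are nonpositive.

\subsection{Two preliminary lemmas}

\begin{lemma}[Dissipation in a strong harmonic flow]\label{lem:diss}
Let $C_0:=2+(1+c_0)/(2\lambda_1)$. For all $T,M>0$ there are $R,\alpha_0>0$ such that
\[
\E\int_0^T\Psi(\omega)\,dt\le C_0(1+\|\omega_0\|^2)
\]
whenever $\|\omega_0\|\le M$, $\|\bh_0\|\ge R$, and $0\le\alpha\le\alpha_0$.
\end{lemma}

\begin{proof}
Suppose not. A subsequence of counterexamples then satisfies the assumptions of Theorem \ref{thm:avg}, so that $\E\int_0^T(\Psi(\omega_n)-\Psi(\bar\omega_n))\,dt\to0$. It suffices to prove the bound for $\bar\omega=\bar\omega_n$, with $C_0-1$ in place of $C_0$.

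For $\Psi_3$, \eqref{ensbar} gives $\E\int_0^T\Psi_3(\bar\omega)\,dt\le\frac12\|\omega_0\|^2$. For the other two functionals, set
\[
\mathcal E:=\frac12\sum_j\rho_j^{-1}(\bar\omega,\varphi_j)^2\le\frac{\|\bar\omega\|^2}{2\lambda_1}.
\]
The fields $\rho_j^{-1/2}\nabla^\perp\varphi_j$ form an orthonormal basis of $\nabla^\perp X_{\be}$. Hence $\sum_j\rho_j^{-1}(\curl\bw_k,\varphi_j)^2=\|Q_{\be}\bw_k\|^2$, and It\^o's formula yields
\[
\nu\E\int_0^T\|\bar\omega\|^2dt=(\eps-\eps(\be))T+\mathcal E(0)-\E\,\mathcal E(T).
\]
By \eqref{E1}, both $\mathcal E(0)$ and $\E\,\mathcal E(T)$ lie between $0$ and $(\|\omega_0\|^2+c_0)/(2\lambda_1)$. Since $\eps_*\le\eps(\be)\le\eps^*$, the bounds for $\Psi_1$ and $\Psi_2$ follow.
\end{proof}

\begin{lemma}[Strong harmonic flows are reached]\label{lem:reach}
Let $\alpha=0$, $\bu_0\in V$, and $K>0$. With positive probability there is $t>0$ such that $\|\bh(t)\|^2>K(1+\|\omega(t)\|^2)$.
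\end{lemma}

\begin{proof}
By \eqref{q} we have $q_{\be}(\bw_k)=0$, so $q_{\be}$ has zero trace on $F$. By \eqref{T} it takes a positive value there. Since $\Sp$ is compact, there are $c>0$ and $\bff_1,\dots,\bff_r\in F$ with
\[
\|\curl\bff_i\|\le1,\qquad \max_iq_{\be}(\bff_i)\ge3c\quad\forall\be\in\Sp .
\]

\emph{An auxiliary control problem.} Let $\delta\in(0,1]$, and let $\bff(t)$ be piecewise constant with values in $\{0,\bff_1,\dots,\bff_r\}$. Consider the solution $\bU=\hat\bh+\hat\bv$, with vorticity $\hat\omega$, of
\begin{equation}\label{aux}
\bU'+\nu A\bU+B(\bU,\bU)+\delta B(\bff,\bff)=0,\qquad\bU(0)=\bu_0 .
\end{equation}
We take $\bff=0$ up to a time $t_0$ at which $\|\hat\omega(t_0)\|\le\delta$. Testing with $A\bU$ gives $\frac d{dt}\|\hat\omega\|^2+\nu\lambda_1\|\hat\omega\|^2\le C\delta^2$. Hence $\|\hat\omega\|\le C\delta$ for $t\ge t_0$, whatever the later choice of $\bff$. By \eqref{qsmall} we can fix $\delta$ so small that, for $t\ge t_0$,
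\begin{equation}\label{gain}
(\hat\bh',\be)=q_{\be}(\bU)+\delta q_{\be}(\bff)\ge\delta\big(q_{\be}(\bff)-c\big)\quad\text{if }\be\in\Sp\text{ and }\hat\bh=\|\hat\bh\|\be .
\end{equation}

If $\hat\bh(t_0)=0$, then \eqref{gain} shows that a suitable $\bff_i$, applied for a short time, makes $\hat\bh\ne0$. From then on we put $\be(t)=\hat\bh/\|\hat\bh\|$. We choose $i$ with $q_{\be(t)}(\bff_i)\ge3c$, keep $\bff=\bff_i$ until this number has dropped to $2c$, and then choose again. By \eqref{gain}, $\frac d{dt}\|\hat\bh\|\ge c\delta$. By \eqref{q}, $\|\hat\bh'\|\le C(1+\|\hat\bh\|)$. So $\be'$ is bounded and the switching times do not accumulate. Thus $\|\hat\bh\|\to\infty$ while $\|\hat\omega\|$ stays bounded, and we can fix $T$ such that
\begin{equation}\label{big}
\|\hat\bh(t)\|^2>K\big(1+(\|\hat\omega(t)\|+2)^2\big)\quad\text{for }T-1\le t\le T .
\end{equation}

\emph{Approximation by paths of the noise.} Suppose the lemma is false. The law of $\bW$ has full support in $\{\bxi\in C([0,T];F):\bxi(0)=0\}$. Hence the paths $\bxi$ whose solution satisfies
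\begin{equation}\label{trap}
\|\bh(t)\|^2\le K(1+\|\omega(t)\|^2)\qquad\forall t\in[0,T]
\end{equation}
are dense in this space. Among them we choose $\bxi_N$ such that
\[
\sup_t\|\curl\bxi_N\|\le2,\qquad \bxi_N-\sqrt{2\delta}\,\sin(Nt)\,\bff(t)\to0\ \text{ in }L^2(0,T;F).
\]
Then $\bxi_N\to0$ and $B(\bxi_N,\bxi_N)\to\delta B(\bff,\bff)$ weakly-$*$ in $L^\infty(0,T;H)$. By \eqref{pathest} and the Aubin--Lions lemma, a subsequence of the corresponding solutions $\bU_N$ of \eqref{path} converges in $C([0,T];H)\cap L^2(0,T;V)$. The mixed terms $B(\bU_N,\bxi_N)$ and $B(\bxi_N,\bU_N)$ tend weakly to zero. So the limit solves \eqref{aux}, and equals $\bU$ by uniqueness. Passing to the limit in \eqref{trap} at almost every time contradicts \eqref{big}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cond}(1)}
Let $\alpha=0$, $L:=2C_0+2$, and
\[
\mathcal V(\bu):=\tfrac12\|\bu\|^2-L\|\omega\|^2\le\tfrac12\|\bh\|^2 .
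\]
Fix $T$ with $\exp(-2\nu\lambda_1T)\le\frac12$ and $\eps_*T\ge C_0+Lc_0+1$. For $\bu_0\in V$, \eqref{en} and \eqref{E1} give
\[
\E\,\mathcal V(\bu(T))-\mathcal V(\bu_0)\ge\eps_*T-\E\int_0^T\Psi_1\,dt+(C_0+1)\|\omega_0\|^2-Lc_0 .
\]
By \eqref{E2}, $\E\int_0^T\Psi_1\,dt\le C_0\|\omega_0\|^2+\eta T/\lambda_1$. So there is $M$ such that the right-hand side is at least $1$ when $\|\omega_0\|\ge M$. Take $R=R(T,M)$ from Lemma \ref{lem:diss}. The right-hand side is then also at least $1$ when $\|\omega_0\|\le M$ and $\|\bh_0\|\ge R$. Altogether,
\begin{equation}\label{drift}
\E\,\mathcal V(\bu(T))-\mathcal V(\bu_0)\ge1\quad\text{whenever }\mathcal V(\bu_0)>R^2/2 .
\end{equation}

Suppose that $\mu$ is a stationary measure. Let $\bu$ be the stationary solution with law $\mu$, and set $Y_t:=\mathcal V(\bu(t))-R^2/2$. The increment $Y_T-Y_0$ is integrable, by \eqref{en} and the moment bound on $\omega$. For every $N$, the variables $\min(Y_T^+,N)$ and $\min(Y_0^+,N)$ have the same mean. By dominated convergence, $\E(Y_T^+-Y_0^+)=0$. Convexity and \eqref{drift} now give
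\[
0=\E(Y_T^+-Y_0^+)\ge\E\big[1_{\{Y_0>0\}}(Y_T-Y_0)\big]\ge\mathbb P(Y_0>0).
\]
By stationarity and the continuity of paths in $V$, almost surely $\|\bh(t)\|^2\le R^2+2L\|\omega(t)\|^2$ for all $t\ge0$. By Fubini's theorem, the same holds for the solution starting from some deterministic $\bu_0\in V$. This contradicts Lemma \ref{lem:reach}.

\subsection{Long-time averages}

\begin{lemma}[Averages of $\Psi$]\label{lem:long}
Let $\alpha_n\to0$ with $\alpha_n\ge0$, and let $S_n\to\infty$. Let $\bu_n$ be solutions with friction $\alpha_n$ and $\mathcal G_0$-measurable initial data such that $\sup_n\E\|\omega_n(0)\|^4<\infty$. Then
\[
\limsup_{n\to\infty}\frac1{S_n}\E\int_0^{S_n}\Psi(\omega_n)\,dt\le0 .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\sup_n\E\|\omega_n(0)\|^4$. Let $\mu_n$ be the average over $t\in[0,S_n]$ of the law of $\bu_n(t)$. By \eqref{E3}, $\int\|\omega\|^4d\mu_n\le C$. We first show that
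\begin{equation}\label{escape}
\mu_n(\|\bh\|\le R)\to0\qquad\text{for every }R.
\end{equation}
The measures $\mu_n$ are tight on $\widehat H:=(\K\cup\{\infty\})\times\K^\perp$, where the first factor is the one-point compactification of $\K$. Consider a weakly convergent subsequence, and let $\mu$ be the restriction of its limit to the open subset $H$.

Let $G\ge0$ be bounded and continuous on $H$, and zero for large $\|\bh\|$. Extended by zero, $G$ is continuous on $\widehat H$. Likewise extended, $(\alpha,\bu)\mapsto P^\alpha_tG(\bu)$ is lower semicontinuous on $[0,1]\times\widehat H$. Since $|\int(P^{\alpha_n}_tG-G)\,d\mu_n|\le2t\sup G/S_n$, we obtain
\[
\int P^0_tG\,d\mu\le\int G\,d\mu .
\]
By monotone convergence this holds for all bounded continuous $G\ge0$. Applying it also to $\sup G-G$ gives equality. Thus $\mu$ is a finite invariant measure for $\alpha=0$, and $\mu=0$ by Theorem \ref{thm:cond}(1). As $\{\|\bh\|\le R\}$ is closed in $\widehat H$, \eqref{escape} follows.

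Fix $T,M>0$, and take $R,\alpha_0$ from Lemma \ref{lem:diss}. Let $\Psi_{n,T}:=T^{-1}\int_0^TP_t^{\alpha_n}\Psi\,dt$. By \eqref{E1},
\[
\Psi_{n,T}\le C(1+\|\omega\|^2),\qquad \Big|\int(\Psi-\Psi_{n,T})\,d\mu_n\Big|\le\frac{CT}{S_n},
\]
with $C$ independent of $T$ and $M$. On the set $\{\|\omega\|\le M,\ \|\bh\|\ge R\}$ we have $\Psi_{n,T}\le C_0(1+\|\omega\|^2)/T$ for large $n$. By \eqref{escape} and Chebyshev's inequality, the upper limit of the $\mu_n$-measure of the complement is at most $CM^{-4}$. The Cauchy--Schwarz inequality gives
\[
\limsup_{n\to\infty}\int\Psi\,d\mu_n\le CT^{-1}+CM^{-2}.
\]
We let $T,M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cond}(2)--(3)}
Since $\bu\in L^2(0,1;V)$ almost surely, there is a deterministic time at which $\bu\in V$ almost surely. By the Markov property we may assume $\bu_0\in V$. Then \eqref{E3} and the Borel--Cantelli lemma give $\|\omega(t)\|^2/t\to0$ almost surely.

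Fix $\delta>0$. We claim that, for all large $S$,
\begin{equation}\label{block}
\frac1S\,\E\int_0^S\Psi(\omega)\,dt\le\delta(1+\|\omega(0)\|^2)\quad\text{for every initial datum in }V.
\end{equation}
By \eqref{E1}, the left-hand side is at most $C_1(1+\|\omega(0)\|^2/S)$. This proves \eqref{block} when both $S$ and $\|\omega(0)\|^2$ exceed $2C_1/\delta$. If \eqref{block} failed for a sequence $S_n\to\infty$ and data with $\|\omega_n(0)\|^2\le2C_1/\delta$, Lemma \ref{lem:long} would be violated. The claim follows. We fix such an $S$ with $\exp(-2\nu\lambda_1S)\le\frac12$.

Set $Z_i:=\|\omega(iS)\|^2$ and $J_{i+1}:=S^{-1}\int_{iS}^{(i+1)S}\Psi(\omega)\,dt$. By \eqref{E3}, both sequences have bounded second moments. The Markov property gives
\[
\E[Z_{i+1}\mid\mathcal G_{iS}]\le\tfrac12Z_i+c_0,\qquad \E[J_{i+1}\mid\mathcal G_{iS}]\le\delta(1+Z_i).
\]
We apply the strong law of large numbers for martingale differences to each sequence. Almost surely, it gives first $\limsup_n n^{-1}\sum_{i\le n}Z_i\le2c_0$, and then $\limsup_n n^{-1}\sum_{i\le n}J_i\le\delta(1+2c_0)$. An incomplete last block is negligible, because $\|\omega(t)\|^2=o(t)$. Since $\delta$ is arbitrary, $\limsup_{t\to\infty}t^{-1}\int_0^t\Psi(\omega)\,ds\le0$ almost surely.

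For $\Psi_1$ and $\Psi_2$ this says that all limit points of $\nu t^{-1}\int_0^t\|\omega\|^2ds$ lie in $[\eps-\eps^*,\eps-\eps_*]$. In particular, the martingale in \eqref{en} has quadratic variation $O(t)$, so it is $o(t)$ almost surely. We integrate \eqref{en}, divide by $t$, and use $\|\bv(t)\|^2=o(t)$. Together with Proposition \ref{prop:pos}, this proves (2).

If $m=1$, then $\|\bh(t)\|^2/(2\eps_*t)\to1$. The continuous function $\bh/\|\bh\|$ is defined for large $t$ and takes only two values, so it is eventually constant. As $\|\bv(t)\|_{H^1}=o(\sqrt t)$, (3) follows.

\section{The dual cascade: Proofs of Section \ref{sec:casc}}\label{sec:pcasc}

\subsection{Proof of Theorem \ref{thm:casc}}
We apply Lemma \ref{lem:long} to stationary solutions with laws $\mu_{\alpha_n}$, for an arbitrary sequence $\alpha_n\to0$ and $S_n=n$. This gives
\begin{equation}\label{stat}
\limsup_{\alpha\to0}\int\Psi_j\,d\mu_\alpha\le0,\qquad j=1,2,3 .
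\end{equation}
By \eqref{bal}, both $\alpha\int\|\omega\|^2d\mu_\alpha$ and $\alpha\int\|\bv\|^2d\mu_\alpha$ are $O(\alpha)$. Hence
\[
\alpha\int\|\bh\|^2d\mu_\alpha=\eps-\nu\int\|\omega\|^2d\mu_\alpha+O(\alpha).
\]
The first assertion is thus \eqref{stat} for $j=1,2$.

It\^o's formula for $\|\bu_\kappa\|^2$ and $\|\curl\bu_\kappa\|^2$, together with stationarity, yields
\begin{align*}
\mathcal F_E(\kappa,\mu_\alpha)&=\eps_\kappa-\int\big(\nu\|\curl\bu_\kappa\|^2+\alpha\|\bu_\kappa\|^2\big)\,d\mu_\alpha,\\
\mathcal F_Z(\kappa,\mu_\alpha)&=\eta_\kappa-\int\big(\nu\|A\bu_\kappa\|^2+\alpha\|\curl\bu_\kappa\|^2\big)\,d\mu_\alpha .
\end{align*}
The first integral lies between $\alpha\int\|\bh\|^2d\mu_\alpha$ and $\eps$, which proves \eqref{FE}. The second is nonnegative, and its upper limit is at most $\eta-\eta_*$ by \eqref{stat} for $j=3$. This proves \eqref{FZ}.

\section{Forcing at small scales: Proofs of Section \ref{sec:shell}}\label{sec:pshell}

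In this section, constants do not depend on the forcing.

\subsection{Proof of Theorem \ref{thm:shell}}

\subsubsection{Condition \eqref{T}}
Suppose that there are $k_f=k_{f,n}\to\infty$ and $\be_n\to\be$ in $\Sp$ such that $q_{\be_n}$ vanishes on the corresponding space $F_n$. The matrix $\nabla\be$ is symmetric, because $\curl\be=0$. It is not identically zero, because a nonzero constant field cannot be tangent to $\partial D$. Hence there are a unit vector $\ba\in\R^2$ and $\varrho\in C^\infty_c(D)$ such that
\[
c_1:=\int_D\varrho^2\,\ba^\perp\cdot(\ba^\perp\cdot\nabla)\be\ne0 .
\]
With $N=3k_f/2$, consider the wave packet
\[
\bu_N:=N^{-1}\nabla^\perp\big(\varrho\sin(N\ba\cdot x)\big)=\varrho\cos(N\ba\cdot x)\,\ba^\perp+O(N^{-1}).
\]
It satisfies $\|(A-N^2)\bu_N\|\le CN$. All eigenvalues of $A$ outside $[k_f^2,4k_f^2]$ are at distance at least $k_f^2$ from $N^2$. So the projection $\bff_n$ of $\bu_N$ onto $F_n$ satisfies $\|\bff_n-\bu_N\|\le C/k_f$. It follows that $0=q_{\be_n}(\bff_n)\to c_1/2$, a contradiction.

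\subsubsection{The rates}
Along a trajectory $y(\sigma)=\Phi_\sigma(x)$ of $\be\in\Sp$ we have $|y''|\le C|y'|$. Hence there is $\tau>0$, depending only on $D$, such that
\begin{equation}\label{move}
|\Phi_\sigma(x)-x|\ge\tfrac12|\sigma|\,|\be(x)|\qquad\text{for }|\sigma|\le\tau .
\end{equation}
Define $M_{\be}\phi:=\tau^{-1}\int_0^\tau\phi\circ\Phi_\sigma\,d\sigma$. Since $\Pi_{\be}=\Pi_{\be}M_{\be}$,
\begin{equation}\label{PiM}
\|\Pi_{\be}\phi_k\|\le\|M_{\be}\phi_k\| .
\end{equation}

Let $\Delta_D$ be the Dirichlet Laplacian. The adjoint $M_{\be}^*$ is bounded on $H^2\cap H^1_0$, uniformly in $\be\in\Sp$. For $\psi$ in this space,
\[
|(M_{\be}\phi_k,\psi)|=\lambda_k^{-1}|(\phi_k,\Delta M^*_{\be}\psi)|\le C\lambda_k^{-1}\|\Delta\psi\|,
\]
that is, $\|\Delta_D^{-1}M_{\be}\phi_k\|\le C/\lambda_k$. For $\psi\in X_{\be}$ we have $(\bw_k,\nabla^\perp\psi)=-\lambda_k^{1/2}(M_{\be}\phi_k,\psi)$. Therefore
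\begin{equation}\label{QM}
\|Q_{\be}\bw_k\|^2\le\lambda_k\|(-\Delta_D)^{-1/2}M_{\be}\phi_k\|^2\le\lambda_k\|M_{\be}\phi_k\|\,\|\Delta_D^{-1}M_{\be}\phi_k\|\le C\|M_{\be}\phi_k\| .
\end{equation}

Let $G_t$ be the Dirichlet heat kernel, which is bounded by the heat kernel of the plane. With $t=k_f^{-2}$ and \eqref{move},
\begin{align*}
\sum_{k\in I}\|M_{\be}\phi_k\|^2&\le C\sum_{k\ge1}\exp(-t\lambda_k)\|M_{\be}\phi_k\|^2
=\frac C{\tau^2}\int_0^\tau\!\!\int_0^\tau\!\!\int_DG_t(\Phi_\sigma x,\Phi_{\sigma'}x)\,dx\,d\sigma\,d\sigma'\\
&\le Ck_f^2\int_D\int_{-\tau}^\tau\exp\big(-k_f^2\sigma^2|\be(x)|^2/16\big)\,d\sigma\,dx .
\end{align*}
The last double integral is continuous in $\be\in\Sp$. It decreases to zero as $k_f\to\infty$, since $\be\ne0$ almost everywhere. By Dini's theorem the convergence is uniform. Weyl's law gives $\#I\sim3|D|k_f^2/(4\pi)$. So the mean of $\|M_{\be}\phi_k\|^2$ over $k\in I$ tends to zero, uniformly on $\Sp$. By \eqref{PiM} and \eqref{QM},
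\[
1-\frac{\eta(\be)}\eta\le\frac4{\#I}\sum_{k\in I}\|M_{\be}\phi_k\|^2,\qquad
1-\frac{\eps(\be)}\eps\le C\Big(\frac1{\#I}\sum_{k\in I}\|M_{\be}\phi_k\|^2\Big)^{1/2},
\]
and the proof is complete.

\subsection{Proof of Corollary \ref{cor:ann}}
In an annulus centered at the origin, $\be$ is a multiple of $x^\perp/|x|^2$ and $\Pi_{\be}$ is the angular average. The operator $\be\cdot\nabla$ is antisymmetric and annihilates radial functions. By the last expression in \eqref{q}, removing the radial modes from a field does not change the value of $q_{\be}$. Hence \eqref{T} is inherited from the full shell.

For a nonradial mode we have $\Pi_{\be}\phi_k=0$. Also $Q_{\be}\bw_k=0$, because $(\bw_k,\nabla^\perp\psi)=-\lambda_k^{1/2}(\phi_k,\psi)=0$ for radial $\psi\in H^1_0$. Thus $\eps_*=\eps$ and $\eta_*=\eta$. The remaining assertions follow from Theorems \ref{thm:cond} and \ref{thm:casc}, and from \eqref{stat} with $j=1$.

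\appendix

\section{A lemma on the streamlines of harmonic fields}\label{app}

Fix $\be\in\Sp$, and write $\chi=\chi_{\be}$ and $\Pi=\Pi_{\be}$. The domain $D$ is conformally equivalent to a domain bounded by circles, through a map that extends to a diffeomorphism of the closures. In the new domain, $\chi$ extends harmonically across the boundary by reflection. Hence $\chi$ has finitely many critical points in $\overline D$. Let $\Sigma$ be the finite set of its critical values and boundary values. The set $D':=\{\chi\notin\Sigma\}$ is an open subset of $D$ of full measure.

\begin{lemma}\label{lem:app}
The following properties hold.
\begin{enumerate}
\item[(i)] The space $\mathcal Z:=C_c^\infty(D')\cap\ker\Pi$ is dense in $\ker\Pi$. For $\zeta\in\mathcal Z$ one has $(\zeta\circ\Phi_\sigma,\zeta)\to0$ as $|\sigma|\to\infty$.
\item[(ii)] Let $X^0_{\be}$ consist of the functions in $X_{\be}\cap C_c^\infty(D)$ whose gradient has compact support in $D'$. Then $X^0_{\be}$ is dense in $X_{\be}$ for the $H^1$ norm, and in $\ran\Pi$ for the $L^2$ norm.
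\item[(iii)] One has $\Pi(\be\cdot\nabla\psi)=0$ for $\psi\in H^1(D)$, and $\Pi(\bv\cdot\nabla\phi)=0$ for $\bv\in\K^\perp$ and $\phi\in X^0_{\be}$.
\item[(iv)] For $\phi\in X_{\be}^0$ there are functions $\phi_{\bg}\in C^\infty_c(D)$, $\bg\in\K$, smooth in $(\bg,x)$ with bounded derivatives, such that $\phi_{\be}=\phi$ and $\bg\cdot\nabla\phi_{\bg}=0$ for all $\bg$ near $\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over each component $J$ of $\R\setminus\Sigma$, the function $\chi$ is a proper submersion. Thus $D'$ is a finite union of disjoint open \emph{cells}. Each cell is diffeomorphic to the product of a bounded interval $J$ and a circle, with $\chi$ as first coordinate.

Consider one cell. Since $\chi$ is harmonic, $\gamma:=\oint_{\chi=s}|\nabla\chi|\,dl$ does not depend on $s\in J$. Together with its conjugate function, $\chi$ maps the cell conformally onto $J\times\R/\gamma\mathbb Z$. The inverse map $z(s+i\vartheta)$ is holomorphic and $\gamma$-periodic in $\vartheta$. Its derivative therefore has no constant Fourier term:
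\[
z'=\sum_{l\ne0}a_l\exp\big(2\pi l(s+i\vartheta)/\gamma\big).
\]
The period of the streamline $\{\chi=s\}$ is
\[
\mathcal T(s)=\oint_{\chi=s}\frac{dl}{|\nabla\chi|}=\int_0^\gamma|z'|^2d\vartheta=\gamma\sum_{l\ne0}|a_l|^2\exp(4\pi ls/\gamma).
\]
Hence $\mathcal T''>0$, and $\mathcal T'$ has at most one zero. Measuring time along the streamlines from a transversal curve, we obtain smooth coordinates $(s,\theta)\in J\times\R/\mathbb Z$ on the cell in which
\[
\Phi_\sigma(s,\theta)=(s,\theta+\sigma/\mathcal T(s)),\qquad dx=\mathcal T(s)\,ds\,d\theta .
\]
In these coordinates, $\Pi$ is the average in $\theta$.

(i) The projection $\Pi$ preserves the dense subspace $C_c^\infty(D')$ of $L^2$. This gives the density of $\mathcal Z$, as well as the $L^2$ statement in (ii). Let $\zeta_l(s)$ be the Fourier coefficients of $\zeta\in\mathcal Z$ in $\theta$. The contribution of one cell to $(\zeta\circ\Phi_\sigma,\zeta)$ is
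\[
\sum_{l\ne0}\int_J|\zeta_l(s)|^2\exp\big(2\pi il\sigma/\mathcal T(s)\big)\,\mathcal T(s)\,ds .
\]
Each term tends to zero by the Riemann--Lebesgue lemma, applied in the variable $1/\mathcal T$ on the at most two intervals of monotonicity. The sum tends to zero by dominated convergence.

(ii) Let $\phi\in X_{\be}$. On each cell, $\phi=G(\chi)$ with $\gamma\int_J|G'|^2\le\|\nabla\phi\|^2$. So $G$ extends continuously to $\overline J$. Let $Y$ be the finite set consisting of $0$ and the endpoint values of all these functions $G$. Put
\[
\Theta_\delta(r):=\int_0^r1_{\{\operatorname{dist}(r',Y)>\delta\}}\,dr' .
\]
Then $\Theta_\delta(\phi)\in X_{\be}$. Since $\nabla\phi=0$ almost everywhere on $\phi^{-1}(Y)$, we have $\Theta_\delta(\phi)\to\phi$ in $H^1$ as $\delta\to0$. Each $\Theta_\delta(G)$ is constant near both endpoints of $J$. Mollifying it changes $\Theta_\delta(\phi)$ only on a compact subset of the cell, and by an amount that is small in $H^1$. The resulting function lies in $X_{\be}$, is smooth in $D'$, and is locally constant outside a compact subset of $D'$. It is therefore smooth in $D$. Having zero trace, it vanishes near $\partial D$.

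(iii) On each cell, $\be\cdot\nabla\psi=\mathcal T^{-1}\partial_\theta\psi$ has zero average in $\theta$. If $\bv=\nabla^\perp\psi$ and $\phi=G(\chi)$, then $\bv\cdot\nabla\phi=-G'(\chi)\,\be\cdot\nabla\psi$ has zero average as well.

(iv) On each cell $\mathcal C$, write $\phi=G_{\mathcal C}(\chi)$ with $G_{\mathcal C}'\in C_c^\infty(J)$, and extend $G_{\mathcal C}$ to $\R$ by constants. For $\bg$ in a small neighborhood of $\be$, the restriction of $G_{\mathcal C}(\chi_{\bg})-G_{\mathcal C}(\chi)$ to $\mathcal C$ is supported in a fixed compact subset of $\mathcal C$. Let $\varrho\in C_c^\infty(\K)$ be supported in this neighborhood and equal to $1$ near $\be$. Set
\[
\phi_{\bg}:=\phi+\varrho(\bg)\sum_{\mathcal C}1_{\mathcal C}\,\big(G_{\mathcal C}(\chi_{\bg})-G_{\mathcal C}(\chi)\big).
\]
This family has the stated regularity. For $\bg$ near $\be$ it equals $G_{\mathcal C}(\chi_{\bg})$ on each cell, whence $\bg\cdot\nabla\phi_{\bg}=0$.
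\end{proof}

\end{document}
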